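\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Absolute Reconstruction for Sums of Cubes\\ with Errors of Small Slice Rank}
\author{Claude}
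\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koiran and Skomra showed how to decide in polynomial time whether a complex cubic form in $n$ variables is a sum of cubes of linearly independent linear forms. We give a randomized algorithm which decides whether it is such a sum up to an error $y_1q_1+\cdots+y_kq_k$, where the linear forms $y_a$ and the quadratic forms $q_a$ are unknown and arbitrary. Nothing is assumed about the input, and both features of their test are preserved:
\begin{itemize}
\item[(i)] The algorithm uses only arithmetic operations and equality tests. Their number is $2^{k^{O(1)}}n^{O(1)}$.
\item[(ii)] On rational inputs the same bound holds in the bit model, up to a factor polynomial in the input size.
\end{itemize}
The algorithm also decides whether the symmetric subrank of a cubic form is at least $n-k$. Under the randomized exponential time hypothesis, the dependence on $k$ cannot be lowered to $2^{k^{o(1)}}$.
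\end{abstract}

\section{Introduction}

Call a cubic form $f(x_1,\ldots,x_n)$ \emph{diagonalizable} if it is a sum of cubes of linearly independent linear forms. All forms in this paper have complex coefficients. The main theorem of Koiran and Skomra~\cite{KSk} states that diagonalizable forms can be recognized in polynomial time by an \emph{algebraic} algorithm, that is, with arithmetic operations and equality tests only. For rational inputs their algorithm is also polynomial in the bit model. We extend this theorem to decompositions
\begin{equation}\label{eq:main}
f=m_1^3+\cdots+m_r^3+y_1q_1+\cdots+y_kq_k,
\end{equation}
where the $m_j$ and $y_a$ are linear forms and the $q_a$ are quadratic forms.

A sum of $k$ products $y_aq_a$ is said to have \emph{slice rank} at most $k$. Such an error need not be small in any other sense. The $q_a$ may have full rank, and a single product can change every coefficient of $f$ and destroy the commutation relations on which the test of~\cite{KSk} rests.

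\subsection{Sums of cubes with errors}

The \emph{nullity} of a finite family of vectors is the dimension of its space of linear relations.

\begin{definition}\label{def:dec}
A \emph{$(k,s,r)$-decomposition} of $f$ is an identity of the form~\eqref{eq:main}, with $r$ cubes and at most $k$ products, in which the family of all the $m_j$ and $y_a$ has nullity at most $s$.
\end{definition}

Passing to the common kernel of the $y_a$ gives an equivalent description, which we use freely. A decomposition is a subspace $W\subseteq\cc^n$ of codimension at most $k$, together with an identity $f|_W=m_1^3+\cdots+m_r^3$ in which the forms $m_j\in W^*$ have nullity at most $s$.

\begin{theorem}\label{th:main}
There is a randomized algebraic algorithm which, given the coefficients of a cubic form $f$ in $n$ variables and integers $k,s,r\geq0$, decides whether $f$ has a $(k,s,r)$-decomposition. It errs with probability at most $1/3$ on every input and performs $2^{(k+s)^{O(1)}}n^{O(1)}$ operations. For a rational input of bit size $\beta$, the same question (still over $\cc$) is decided by a probabilistic Turing machine in time $2^{(k+s)^{O(1)}}\beta^{O(1)}$.
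\end{theorem}

All implied constants are absolute. The problem of~\cite{KSk} is the case $k=s=0$. Each of the following three questions measures how far $f$ is from passing their test. The \emph{symmetric subrank} of $f$~\cite{CFTZ} is the largest $r$ such that $f$ restricts to $x_1^3+\cdots+x_r^3$, in suitable coordinates, on some subspace of dimension $r$.

\begin{corollary}\label{cor:main}
For $0\le k\le n$, the following can be decided within the bounds of Theorem~\ref{th:main}, with $k$ in place of $k+s$.
\begin{itemize}
\item[(a)] Is $f$ the sum of a diagonalizable form and a form of slice rank at most $k$?
\item[(b)] Is $f$ diagonalizable on some subspace of codimension at most $k$?
\item[(c)] Is the symmetric subrank of $f$ at least $n-k$?
\end{itemize}
\end{corollary}

The running time is polynomial as long as $k\le(\log n)^c$, for an absolute constant $c>0$. Section~\ref{sec:hard} shows that, under the randomized exponential time hypothesis, the factor $2^{k^{O(1)}}$ is optimal up to the exponent of $k$.

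\subsection{Our approach}

We first remove from $f$ all the cubes which are sufficiently independent from each other and from the rest of $f$. Every cubic form turns out to have a largest such set of cubes, and it can be removed in polynomial time without computing roots (Theorem~\ref{th:split}). Let $h$ be the remainder and suppose that $f$ has a decomposition on $W$.

If $h$ depends on few variables, the question reduces to a small system of polynomial equations. Otherwise, the maximality of the removed set forces some slice of $h$ to be far, in rank, from the diagonal matrices. The slices in the directions of $W$ are close to diagonal. We detect this gap with an approximate rank test for matrices depending on few parameters (Proposition~\ref{prop:rank}). This produces a proper subspace containing $W$, and we start again with a smaller $k$.

\subsection{Comparison with previous algorithms}

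Kayal~\cite{Kay} tested equivalence to a sum of powers using polynomial factorization, a subroutine which~\cite{KSk} avoids in degree 3. Koiran and Saha~\cite{KSa} made the algebraic test faster and extended it to black boxes of any degree. These algorithms treat the case $k=s=0$.

Later work allows more than $n$ terms. Generic tensors can be decomposed up to rank $4n/3$~\cite{Koi} and up to rank $(2-\varepsilon)n$~\cite{KMW}. Sivan~\cite{Siv} decomposes in polynomial time, given a root finding oracle, every tensor satisfying the uniqueness condition of Lovitz and Petrov~\cite{LP}, which generalizes Kruskal's. One cannot handle the error in~\eqref{eq:main} by treating it as additional cubes in these algorithms. For fixed $k$ it depends on about $kn^2/2$ parameters, so $f$ requires in general at least about $kn/2$ cubes, and these satisfy no genericity hypothesis. The worst-case algorithms of~\cite{BSV,PSV,BS} are parameterized by the total number of terms, which is unrestricted here. To our knowledge, no polynomial time algorithm was known for the questions of Corollary~\ref{cor:main}, even for $k=1$.

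Several of our tools are borrowed. The Koszul matrix is a form of Strassen's commutator~\cite{Str}, and matrices of this kind are used for decomposition in~\cite{OO,KMW,Siv}. Our sparsity condition is modelled on that of~\cite{LP}. Thus~\cite{Siv} is the closest precedent for Theorem~\ref{th:split}, where the new point is that an arbitrary remainder is allowed. Separating terms by eigenvalues goes back to Jennrich~\cite{Hars}, and doing so in an algebra of endomorphisms follows~\cite{Har,GKS}. Proposition~\ref{prop:rank} is inspired by the linearization attacks on MinRank initiated in~\cite{KiSh}; allowing an additive error is what gives us a worst-case guarantee.

\subsection{Future work}

For $k=s=0$, the test of~\cite{KSk} has a deterministic version and a version over the reals, and~\cite{KSa} covers all degrees. We do not obtain these extensions for general $k$. Our theorem concerns complex cubics, and in the bit model our algorithm is randomized with two-sided error. In higher degree the slices are no longer linear in the point at which they are taken, and Section~\ref{sec:large} depends on this linearity.

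\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model of computation and proves two results on matrices. Section~\ref{sec:split} shows how to remove cubes from an arbitrary cubic form. The algorithm is given in Section~\ref{sec:algo} and the lower bound in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model of computation}\label{sec:model}

We describe our algorithms with one extra instruction: \emph{draw a generic number}. It returns a number which is transcendental over the \emph{current field}, the field generated by the input and the earlier draws. A vector of such draws avoids every proper algebraic subset defined over the algebraic closure of the current field. The instruction is removed by a standard argument (compare~\cite{Sch}).

\begin{lemma}\label{lem:sim}
A decision algorithm which makes at most $T$ steps, including generic draws and the reading of its input, can be simulated with error probability at most $1/3$ by a randomized algebraic algorithm making $T^{O(1)}$ steps. On rational inputs of size $\beta$ it can be simulated with $(T+\beta)^{O(1)}$ bit operations.
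\end{lemma}

\begin{proof}
Keep numerators and denominators separately. For a fixed input, all generic draws lead along the same computation path. The quantities tested on this path are polynomials of degree $2^{O(T)}$ in the draws. Replace the draws by random integers of $O(T)$ bits. By the Schwartz--Zippel lemma, all the nonzero quantities remain nonzero with probability at least $0.9$. For a rational input they are then integers of $2^{O(T)}\beta$ bits. A random prime of $O(T+\log\beta)$ bits divides none of them with probability at least $0.9$, and we compute modulo this prime. Both simulations are stopped after $T$ steps.
\end{proof}

We also use quantifier elimination, for formulas with few variables only.

\begin{theorem}[\cite{FGM}]\label{th:qe}
Consider a prenex formula over $\cc$ with $K$ variables and a bounded number of quantifier blocks, whose length and degrees are at most $D\ge2$. An equivalent quantifier-free formula can be computed with $D^{K^{O(1)}}$ arithmetic operations and equality tests.
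\end{theorem}

Within the same bound we can compute the affine hull of a set $Z\subseteq\cc^K$ defined by such a formula. Indeed, the affine functions vanishing on $Z$ form a definable subspace of $\cc^{K+1}$. By deciding $O(K)$ sentences we find a set of coordinates onto which it projects bijectively. Each entry of the corresponding reduced basis is the unique solution of a formula in one free variable. It is obtained by eliminating quantifiers and taking gcds of the resulting univariate polynomials and their derivatives.

\subsection{Slices and the Koszul matrix}

Let $V=\cc^n$. We identify $f\in S^3V^*$ with the symmetric trilinear form such that $f(x)=f(x,x,x)$. Its \emph{slice} at $z\in V$ is the symmetric matrix $f_z=f(z,\cdot,\cdot)\in S^2V^*$. For instance $(l^3)_z=l(z)\,l^2$. For a subspace $N\subseteq V^*$, we have $f\in S^3N$ if and only if $f_z=0$ for all $z\in N^\perp$. The smallest such $N$ is denoted by $\ess f$. Its dimension, the number of essential variables of $f$, equals the dimension of the space of slices.

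For symmetric matrices $H_1,H_2,H_3$ put
\[
\Kos(H_1,H_2,H_3)=\begin{pmatrix}0&H_3&-H_2\\-H_3&0&H_1\\H_2&-H_1&0\end{pmatrix}.
\]
This matrix has rank at most $2\sum_a\rk H_a$. It has rank at most $2$ if the $H_a$ are multiples of a single square $l^2$. The next lemma goes in the opposite direction.

\begin{lemma}\label{lem:offdiag}
Let $m_1,\ldots,m_\rho$ be independent linear forms and let $\Delta=\Span(m_1^2,\ldots,m_\rho^2)$. For all symmetric matrices $H_1,H_2,H$ and generic $D_1,D_2\in\Delta$,
\[
\rk\Kos(H_1+D_1,H_2+D_2,H)\ \ge\ 2\rho+\tfrac13\min_{D\in\Delta}\rk(H-D).
\]
\end{lemma}

\begin{proof}
Take the $m_j$ as the first $\rho$ coordinates. Let $H[X,Y]$ be a nonsingular submatrix of largest size $x\geq 0$ subject to $X\cap Y\cap[\rho]=\emptyset$. The matrix
\[
H'=H-H[\,\cdot\,,Y]\,H[X,Y]^{-1}H[X,\,\cdot\,]
\]
vanishes on the rows in $X$ and on the columns in $Y$. Let $i,j\notin X\cup Y$. Then $H'_{ij}=0$ unless $i=j\le\rho$, since otherwise we could add row $i$ and column $j$ to our submatrix. Hence, up to an element of $\Delta$, the matrix $H'$ is supported on the union of the rows in $Y$ and the columns in $X$. It follows that $\min_D\rk(H-D)\le3x$.

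It remains to reach rank $2\rho+x$ for one choice of $D_1,D_2$. Let $A=X\cap[\rho]$ and $B=[\rho]\setminus A$, and take $D_1=\lambda\sum_{j\in A}m_j^2$ and $D_2=\lambda\sum_{j\in B}m_j^2$. Index the Koszul matrix by $[3]\times[n]$. The variable $\lambda$ occurs exactly once in each row and each column of $\Gamma=(\{2,3\}\times A)\cup(\{1,3\}\times B)$, and nowhere else. The sets $\{1\}\times X$ and $\{2\}\times Y$ are disjoint from $\Gamma$. In the minor with rows $\Gamma\cup(\{1\}\times X)$ and columns $\Gamma\cup(\{2\}\times Y)$, the coefficient of $\lambda^{2\rho}$ is therefore $\pm\det H[X,Y]\ne0$.
\end{proof}

\subsection{An approximate rank test}

Finding where a matrix of size $\mu$ with $K$ parameters drops rank costs $\mu^{\Omega(K)}$ by elimination, which is too much for us. If we allow an additive error proportional to $\mu$, the exponent of $\mu$ becomes constant.

\begin{proposition}\label{prop:rank}
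Let $B(t)$ be a $\mu\times\mu$ matrix whose entries are affine functions of $t\in\cc^K$, where $K\geq1$. Let $\theta\ge0$ and $\delta$ be integers with $4K\le\delta\le\mu$, and put $D=(2K\mu/\delta)^K$. In $(D\mu)^{O(1)}$ steps one can compute a quantifier-free formula, of length and degrees $D^{O(1)}$, defining a set $Z$ such that
\[
\{t:\rk B(t)\le\theta\}\ \subseteq\ Z\ \subseteq\ \{t:\rk B(t)<\theta+\delta\}.
\]
\end{proposition}

\begin{proof}
If $\theta+\delta>\mu$ take $Z=\cc^K$. Otherwise draw generic matrices $G_1$ and $G_2$ with $\mu$ rows, and with $\theta+\delta-K$ and $\mu-\theta-K$ columns respectively. The following hold for \emph{all} $t\in\cc^K$:
\begin{itemize}
\item[(i)] if $\rk B(t)\ge\theta+\delta$, then $B(t)G_1$ is injective;
\item[(ii)] if $\rk B(t)\le\theta$, then the columns of $G_2$ are independent modulo the image of $B(t)$.
\end{itemize}
Indeed, among matrices with at least $K$ more rows than columns, the non-injective ones have codimension at least $K+1$. So each $t$ excludes a set of pairs $(G_1,G_2)$ of codimension at least $K+1$, and the union of these sets has positive codimension.

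Let $\varepsilon=\delta/(2\mu)$. Together $G_1$ and $G_2$ have $c=\mu+\delta-2K\ge(1+\varepsilon)\mu$ columns. Choose $b_0=O((K/\varepsilon)^2)$ with $(1+\varepsilon)^{b_0}>(b_0+1)^K$, and let $\cP_b$ be the space of polynomials in $t$ of degree at most $b$. Call a subspace $J\subseteq\cP_{b_0}$ \emph{closed} if $t_i(J\cap\cP_{b_0-1})\subseteq J$ for all $i$. Starting from $J=0$, we repeat the following round until $1\in J$.

Let $\bar\cP_b=\cP_b/(J\cap\cP_b)$. Since $\dim\bar\cP_0=1$ and $\dim\bar\cP_{b_0}\le(b_0+1)^K$, some $b<b_0$ satisfies $\dim\bar\cP_{b+1}<(1+\varepsilon)\dim\bar\cP_b$. The linear map
\[
\bar\cP_b^{\,c}\longrightarrow\bar\cP_{b+1}^{\,\mu},\qquad(P_1,P_2)\longmapsto BG_1P_1-G_2P_2
\]
is well defined because $J$ is closed, and its source has larger dimension than its target. Compute vectors of polynomials $(P_1,P_2)$ representing a nonzero element of its kernel. Replace $J$ by the smallest closed space containing $J$ and the entries of $P_1$ and $P_2$.

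Each round increases $\dim J$, so there are at most $(b_0+1)^K=D^{O(1)}$ rounds. Every point $t$ leaves the zero set of $J$ in exactly one round. In that round we have
\[
B(t)G_1P_1(t)=G_2P_2(t),\qquad(P_1(t),P_2(t))\neq0.
\]
We put $t$ in $Z$ if and only if $P_2(t)=0$. By (ii) this happens when $\rk B(t)\le\theta$, and by (i) it does not happen when $\rk B(t)\ge\theta+\delta$. To describe $Z$ we need, for each round, only a basis of $J$ and a basis of the span of the entries of $P_2$.
\end{proof}

\section{Splitting off cubes}\label{sec:split}

\subsection{Sparse splittings}

A \emph{splitting} of $f$ is a pair $(L,N)$, where $L=(l_i)_{i\in I}$ is a family of linear forms and $N$ is a subspace of $V^*$, such that the \emph{remainder} $h=f-\sum_{i\in I}l_i^3$ lies in $S^3N$. Its \emph{relation space} is
\[
R=\Big\{c\in\cc^I:\sum_ic_il_i\in N\Big\}.
\]
For $S\subseteq I$ let $\nul_N(S)=\dim(R\cap\cc^S)$. The splitting is \emph{$p$-sparse} if $\nul_N(S)\le|S|/p$ for all $S\subseteq I$. In that case any $p-1$ or fewer of the $l_i$ are independent modulo $N$. To \emph{absorb} $S$ is to remove the forms $l_i$, $i\in S$, from $L$ and add them to $N$.

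\begin{lemma}\label{lem:absorb}
Every splitting becomes $p$-sparse after absorbing some set $S$ with $|S|\le p\nul_N(S)$.
\end{lemma}

\begin{proof}
Choose $S$ maximizing $p\nul_N(S)-|S|$. The maximum is nonnegative. After the absorption, a set $S'\subseteq I\setminus S$ has nullity $\nul_N(S\cup S')-\nul_N(S)\le|S'|/p$.
\end{proof}

We say that $(L',N')$ \emph{dominates} $(L,N)$ if every cube of $L$ is a cube of $L'$, and $N$ contains $N'$ as well as the other forms of $L'$. The goal of this section is the following result.

\begin{theorem}\label{th:split}
Let $p\ge5$ be an integer. Every cubic form $f$ has a $p$-sparse splitting $(L,N)$ which dominates all its $p$-sparse splittings. The space $N$, the remainder, the number of forms in $L$ and their span can be computed in $(np)^{O(1)}$ steps.
\end{theorem}

Vectors of $\cc^I$ are multiplied and inverted coordinatewise. Given a splitting, we write $\ell(z)=(l_i(z))_{i\in I}$. Given points $z_a\in V$, we write $\zeta_a=\ell(z_a)$.

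\begin{lemma}\label{lem:direct}
A splitting is $p$-sparse if and only if the map
\[
\Phi_a:R^p\to\cc^I,\qquad(c_1,\ldots,c_p)\mapsto a_1c_1+\cdots+a_pc_p
\]
is injective for some, and hence for generic, $a_1,\ldots,a_p\in\cc^I$. If it is $5$-sparse, the sums $\sum_{a=1}^4\zeta_aR$ and $\sum_{a=1}^4\zeta_a^{-1}R$ are direct for generic $z_1,\ldots,z_4\in V$.
\end{lemma}

\begin{proof}
If $\Phi_a$ is injective, it embeds $(R\cap\cc^S)^p$ in $\cc^S$, so the splitting is $p$-sparse. For the converse we use Edmonds' theorem~\cite{Edm}: a matroid on $I$ has $p$ disjoint bases if and only if $|S|\ge p(\rk I-\rk(I\setminus S))$ for all $S\subseteq I$. For the matroid of the coordinate forms on $R$, this condition is $p$-sparsity. The indicator vectors of $p$ disjoint bases make $\Phi_a$ injective.

Now let $B_0,\ldots,B_4$ be disjoint bases. Consider the map $(c_1,\ldots,c_4)\mapsto\sum a_jc_j$ and its minor with rows $B_1\cup\cdots\cup B_4$. This is a nonzero polynomial in the coordinates of the $a_j$ outside $B_0$. The forms $l_i$ with $i\notin B_0$ are independent, so these coordinates of the $\zeta_a$, and of the $\zeta_a^{-1}$, are generic.
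\end{proof}

\subsection{A linear space containing the cubes}

For $z=(z_1,z_2,z_3)\in V^3$, let $\cK(z)$ be the kernel of $\Kos(f_{z_1},f_{z_2},f_{z_3})$. It consists of the triples $(u_1,u_2,u_3)$ such that $f(z_a,u_b,\cdot)=f(z_b,u_a,\cdot)$ for all $a,b$. Put
\[
\cQ(z)=\{Q\in S^2V^*:Q(z_a,u_b)=Q(z_b,u_a)\text{ for all }u\in\cK(z)\text{ and all }a,b\}.
\]
Let $O\subseteq V^3$ be the dense open set where $\dim\cK(z)$ is smallest. The spaces $\cK(z)$ form a vector bundle over $O$, so for fixed $Q$ the condition $Q\in\cQ(z)$ is closed in $O$. Define
\[
\cQ=\bigcap_{z\in O}\cQ(z),\qquad\cG=\{g\in S^3V^*:g_x\in\cQ\text{ for all }x\in V\}.
\]
These spaces depend only on $f$, and $f\in\cG$. They are computed by linear algebra. Indeed, as long as an intersection of spaces $\cQ(z)$ differs from $\cQ$, one more generic triple lowers its dimension, so $n^2$ triples suffice.

\begin{proposition}\label{prop:G}
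For every $5$-sparse splitting $(L,N)$ of $f$, the squares $l_i^2$ are independent modulo $S^2N$, and
\[
\cG=\bigoplus_{i\in I}\cc\,l_i^3\ \oplus\ (\cG\cap S^3N).
\]
\end{proposition}

\begin{proof}
Let $V_0=N^\perp$. Then $\ell(V_0)=R^\perp$ for the standard bilinear pairing on $\cc^I$. The points $z_a$ below are generic. We use the following observation twice.
\begin{quote}
$(*)$ If $\xi_1,\xi_2,\xi_3\in\cc^I$ and the vectors $c_{ab}=\zeta_a\xi_b-\zeta_b\xi_a$ all lie in $R$, then they all vanish.
\end{quote}
It follows from Lemma~\ref{lem:direct} and the identity $\zeta_1c_{23}+\zeta_2c_{31}+\zeta_3c_{12}=0$.

\emph{Step 1: the $l_i^2$ lie in $\cQ$ and are independent modulo $S^2N$.} Let $u\in\cK(z)$. Reducing the equations of $\cK(z)$ modulo $N$ gives $\zeta_a\ell(u_b)-\zeta_b\ell(u_a)\in R$. By $(*)$ these vectors vanish. Thus $l_i^2\in\cQ(z)$ for generic $z$, hence for all $z\in O$. Next, if $\sum b_il_i^2\in S^2N$, then $\zeta_1b$ and $\zeta_2b$ lie in $R$. So $b\in\zeta_1^{-1}R\cap\zeta_2^{-1}R=0$.

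\emph{Step 2: $\cQ\subseteq\Span(l_i^2)+S^2N$.} Let $Q\in\cQ$. If $w\in\cc^I$ is orthogonal to $\zeta_1R+\zeta_2R+\zeta_3R$, there are $u_1,u_2,u_3\in V_0$ with $\ell(u_a)=w\zeta_a$. Every such triple lies in $\cK(z)$, because $f(z_a,u_b,\cdot)=\sum_i(w\zeta_a\zeta_b)_i\,l_i$.

Taking $w=0$ and $u=(0,v,0)$ shows that $Q(z_1,v)=0$ for $v\in V_0\cap\ker\ell$. Consequently, for generic $x\in V$, the set
\[
A(x)=\{b\in\cc^I:Q(x,v)=\langle b,\ell(x)\ell(v)\rangle\text{ for all }v\in V_0\}
\]
is nonempty. It is a translate of $\ell(x)^{-1}R$. Pick $b_a\in A(z_a)$. For any $w$ as above, the equation $Q(z_1,u_2)=Q(z_2,u_1)$ reads $\langle b_1-b_2,\zeta_1\zeta_2w\rangle=0$. Therefore
\[
\zeta_1\zeta_2(b_1-b_2)\in\zeta_1R+\zeta_2R+\zeta_3R.
\]
The same holds with $\zeta_4$ in place of $\zeta_3$, so this vector lies in $\zeta_1R+\zeta_2R$ by Lemma~\ref{lem:direct}. This means that $b_1-b_2\in\zeta_1^{-1}R+\zeta_2^{-1}R$, that is, $A(z_1)$ meets $A(z_2)$.

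The affine spaces $A(z_1),A(z_2),A(z_3)$ thus meet pairwise, and their directions form a direct sum. Each pair meets in a single point. The sides of the triangle formed by these three points lie in independent subspaces and add up to zero, so the three points coincide. Hence the common point $b$ of $A(z_1)$ and $A(z_2)$ lies in $A(z_3)$ for generic $z_3$. The form $Q-\sum b_il_i^2$ then vanishes on $V\times V_0$, so it lies in $S^2N$.

\emph{Step 3: the space $\cG$.} By Step 1, $l_i^3\in\cG$. Let $g\in\cG$. By Steps 1 and 2 there is a linear map $b:V\to\cc^I$ with $g_x\equiv\sum_ib_i(x)l_i^2$ modulo $S^2N$. The symmetry $g(z_a,z_{a'},\cdot)=g(z_{a'},z_a,\cdot)$ gives $\zeta_ab(z_{a'})-\zeta_{a'}b(z_a)\in R$. By $(*)$ these vectors vanish, so $b_i=\gamma_il_i$ for some scalars $\gamma_i$. All slices of $g-\sum\gamma_il_i^3$ lie in $S^2N$, and this cubic lies in $S^3N$. The sum is direct by Step 1.
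\end{proof}

\subsection{Computing the dominating splitting}

\begin{proof}[Proof of Theorem~\ref{th:split}]
We first construct a splitting which dominates all $p$-sparse ones, and then make it $p$-sparse. Throughout the proof, $(L,N)$ denotes an arbitrary $p$-sparse splitting of $f$.

\emph{Separating the cubes.} Let $\cG'$ be the span of the slices of the elements of $\cG$. Compute the algebra $\cA$ of all pairs $(X,Y)\in\operatorname{End}\cG\times\operatorname{End}\cG'$ such that
\[
(Xg)_z=Y(g_z)\qquad\text{for all }g\in\cG,\ z\in V.
\]
If $g_z=0$ then $(Xg)_z=0$. Hence $X$ preserves each summand in Proposition~\ref{prop:G}. The slices of these summands span independent subspaces of $\cG'$, which $Y$ preserves. The projections onto $\cc\,l_i^3$ and $\cc\,l_i^2$ therefore form a central idempotent of $\cA$.

Draw a generic $(X,Y)\in\cA$. Its eigenvalue on $l_i^3$ is algebraically simple for both $X$ and $Y$, since adding a multiple of the idempotent moves this eigenvalue alone. There are finitely many central idempotents in $\cA$, so they are algebraic over the current field, and one draw serves all splittings $(L,N)$.

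For each $\lambda$ which is a simple eigenvalue of both $X$ and $Y$, let $f^{(\lambda)}$ be the spectral projection of $f$ onto the $\lambda$-eigenspace of $X$. The slices of $f^{(\lambda)}$ lie in the $\lambda$-eigenspace of $Y$, which is a line. So $f^{(\lambda)}$ has at most one essential variable and is a cube. Let $L'$ consist of one cube root of each nonzero $f^{(\lambda)}$, and let $N'=\ess(f-\sum_\lambda f^{(\lambda)})$. Every $l_i^3$ is one of the $f^{(\lambda)}$, and the others lie in $S^3N$. Hence $(L',N')$ dominates $(L,N)$.

\emph{Restoring sparsity.} Let $R'$ be the relation space of $(L',N')$. Compute the kernel of $\Phi_a$ on $(R')^p$ for generic $a$. If it is zero, the splitting is $p$-sparse and we stop. Otherwise absorb the union $S$ of the supports of the components of the kernel vectors, and repeat.

By domination, the projection of $R'$ onto the coordinates of $L$ is contained in $R$. By Lemma~\ref{lem:direct}, a generic $\Phi_a$ is injective on the $p$-th power of this projection. (There are finitely many coordinate projections, so again one draw suffices.) Thus $S$ contains no form of $L$, and absorbing $S$ preserves domination. Each repetition shortens $L'$, so there are at most $\dim\cG\le n^3$ repetitions.

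\emph{Avoiding roots.} The polynomial whose roots are the selected $\lambda$ is obtained from the characteristic polynomials of $X$ and $Y$ by gcd computations. B\'ezout's identity then gives $\bar f=\sum_\lambda f^{(\lambda)}$ as a polynomial in $X$ applied to $f$. The space $\mathcal C=\Span(\bar f,X\bar f,X^2\bar f,\ldots)$ has the nonzero $f^{(\lambda)}$ as a basis. We use it in place of the coordinate space of $L'$, without computing this basis.

Coordinatewise multiplications are the polynomials in $X|_{\mathcal C}$. For generic $z$, the map $g\mapsto g(z,z,\cdot)$ sends each basis cube to a nonzero multiple of its linear form. Its image is $\Span L'$. The preimage of $N'$ is $R'$ up to a rescaling of coordinates, which does not affect supports. The coordinate subspace given by the support of a set of vectors is the $X$-invariant subspace that they generate. The projection onto this subspace is again given by B\'ezout's identity. So every step is linear algebra over the current field.
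\end{proof}

Almost all the cubes of a sparse splitting must appear in every decomposition.

\begin{corollary}\label{cor:survive}
Let $(L,N)$ be a $10$-sparse splitting of $f$, and let $f|_W=\sum_{j=1}^rm_j^3$ be a $(k,s,r)$-decomposition. There is a set $S\subseteq I$ with $|S|\le10(k+s)$ such that the cubes $l_i^3|_W$, $i\notin S$, are distinct and occur among the $m_j^3$.
\end{corollary}

\begin{proof}
Restricting $(L,N)$ to $W$ gives a splitting of $f|_W$ and raises each nullity by at most $k$. By Lemma~\ref{lem:absorb} it becomes $5$-sparse after absorbing a set $S_1$ with $|S_1|\le5(|S_1|/10+k)$. Thus $|S_1|\le10k$. Likewise, the splitting $((m_j),0)$ becomes $5$-sparse after absorbing at most $5s$ forms. Let $N_2$ be their span.

By Theorem~\ref{th:split}, one splitting of $f|_W$ dominates both. So for $i\notin S_1$, either $l_i^3|_W$ is one of the $m_j^3$, or $l_i|_W\in N_2$. Let $S_2$ be the set of indices of the second kind. By $5$-sparsity the corresponding forms span a space of dimension at least $4|S_2|/5$. Hence $|S_2|\le25s/4$, and we take $S=S_1\cup S_2$.
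\end{proof}

\section{Randomized decision algorithm}\label{sec:algo}

Fix an integer $\kappa\ge\max(1,k+s)$ and put $p=10\kappa+1$. In this section $(L,N)$ is the dominating $p$-sparse splitting of $f$, its remainder is $h$, and $\nu=\dim N$. A \emph{decomposition} means a $(k,s,r)$-decomposition. We distinguish two cases according to the size of $\nu$.

\subsection{Large remainder}\label{sec:large}

\begin{proposition}\label{prop:large}
Suppose that $\nu\ge40000\kappa^4$. In $2^{\kappa^{O(1)}}n^{O(1)}$ steps one can compute a subspace $V'\subseteq V$ with the following property. If $f$ has a decomposition, then $V'\ne V$ and $f$ has a decomposition with $W\subseteq V'$.
\end{proposition}

For the analysis, suppose that a decomposition exists. Let $\ff$ be the algebraic closure of the current field. By the Nullstellensatz there is a decomposition defined over $\ff$, and we fix one. Let $S$ be as in Corollary~\ref{cor:survive}. Among the $m_j$ that are not matched with an $l_i$, choose a maximal independent subfamily, say $m_1,\ldots,m_\rho$. At most $s$ forms are left out, so
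\begin{equation}\label{eq:hW}
h|_W=m_1^3+\cdots+m_\rho^3+(\text{a sum of at most }11\kappa\text{ cubes}).
\end{equation}
Extend $m_1,\ldots,m_\rho$ to $V$ over $\ff$, let $\Delta=\Span(m_1^2,\ldots,m_\rho^2)$, and define
\[
\tau(z)=\min_{D\in\Delta}\rk(h_z-D),\qquad\tau^*=\max_{z\in V}\tau(z).
\]
The function $\tau$ is subadditive and invariant under nonzero scaling. Restricting a bilinear form to $W$ lowers its rank by at most $2k$, so~\eqref{eq:hW} gives
\begin{equation}\label{eq:inW}
\tau(w)\le\rk\Big(h_w-\sum_{j\le\rho}m_j(w)m_j^2\Big)\le13\kappa\qquad(w\in W).
\end{equation}
Our first lemma shows that $\tau$ is much larger somewhere outside $W$.

\begin{lemma}\label{lem:far}
$\nu\le23\kappa^2(\tau^*+13\kappa)$.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_{k'}$ be a basis of a complement of $W$, with $k'\le k$. Choose scalars $\alpha_{aj}$ such that $h_{v_a}-\sum_j\alpha_{aj}m_j^2$ has rank at most $\tau^*$. Let $\tilde m_j$ be the linear form which agrees with $m_j$ on $W$ and takes the value $\alpha_{aj}$ at $v_a$. Put $e=h-\sum_{j\le\rho}\tilde m_j^3$.

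We have $e_w=0$ as soon as
\[
w\in W,\quad e(w,W,W)=0,\quad e(w,v_a,W)=0,\quad e(w,v_a,v_b)=0\quad\text{for all }a,b.
\]
The second requirement amounts to at most $11\kappa$ linear conditions by~\eqref{eq:hW}. The third amounts to at most $k\tau^*$, since $e_{v_a}$ agrees with $h_{v_a}-\sum_j\alpha_{aj}m_j^2$ on $W$. Therefore
\[
\dim\ess e\le k+11\kappa+k\tau^*+k^2\le\eta,\qquad\text{where }\eta=\kappa(\tau^*+13\kappa).
\]
The forms $l_i$ and $\tilde m_j$, together with the space $\ess e$, constitute a splitting of $f$. These forms have nullity at most $|S|+s\le\eta$: after removing $S$ and restricting to $W$, they belong to our decomposition up to cube roots of unity. Their nullity modulo $\ess e$ is thus at most $2\eta$. Lemma~\ref{lem:absorb} yields a $p$-sparse splitting whose space has dimension at most $(2p+1)\eta\le23\kappa\eta$. By domination this space contains $N$.
\end{proof}

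We now estimate $\tau$ without knowing the decomposition. Draw $\kappa$ generic vectors and let $U$ be their span, so that $U+W=V$. Then draw generic $a_1,a_2\in V$. For each vector $v$ of the standard basis of $V$, put
\[
B_v(t)=\Kos(h_{a_1+u_1},h_{a_2+u_2},h_{v+u_3}).
\]
Here $t\in\cc^{3\kappa}$ lists the coefficients of $u_1,u_2,u_3\in U$ on the $\kappa$ spanning vectors. Since $h\in S^3N$, we may regard $B_v(t)$ as a matrix of size $3\nu$.

\begin{lemma}\label{lem:gap}
For all $v$ and $t$,
\[
\rk B_v(t)\ge2\rho+\tfrac13\tau(v+u_3)-58\kappa.
\]
If $a_1+u_1$, $a_2+u_2$ and $v+u_3$ lie in $W$, then $\rk B_v(t)\le2\rho+78\kappa$.
\end{lemma}

\begin{proof}
For the second claim, apply~\eqref{eq:inW} to the three slices. Their parts in $\Delta$ contribute at most $2\rho$ to the rank, and the rest contributes at most $6\cdot13\kappa$.

For the first claim, write $a_b=w_b+w_b'$ for $b=1,2$, where $w_b\in W$ and $w'_b$ lies in a fixed complement of $W$ defined over $\ff$. Put $H_b=h_{w_b'+u_b}$ and $D_b=\sum_jm_j(w_b)m_j^2$. By~\eqref{eq:inW}, $B_v(t)$ differs from $\Kos(H_1+D_1,H_2+D_2,h_{v+u_3})$ by a matrix of rank at most $52\kappa$.

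Let $\ff'$ be generated over $\ff$ by the coordinates of $w_1'$, $w_2'$ and the vectors spanning $U$. The $2\rho$ numbers $m_j(w_b)$ are algebraically independent over $\ff'$. All but at most $3\kappa$ of them remain so over $\ff'(t)$, a field which contains the entries of $H_1$, $H_2$ and $h_{v+u_3}$. Replace the others by new independent numbers. This changes the rank by at most $6\kappa$ and makes $D_1,D_2$ generic. We conclude by Lemma~\ref{lem:offdiag}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Put $\delta=\lfloor\nu/(500\kappa^3)\rfloor\ge80\kappa$. Let $Z_{v,\theta}$ be the set given by Proposition~\ref{prop:rank} for $B_v$, $\theta$ and $\delta$, with $K=3\kappa$ and $\mu=3\nu$. As $\mu/\delta=O(\kappa^3)$, its description has size $2^{\kappa^{O(1)}}$. The algorithm is as follows.
\begin{enumerate}
\item For the first basis vector $v$, find the least integer $\theta_0\ge0$ with $Z_{v,\theta_0}\ne\emptyset$. Set $\theta=\theta_0+3\delta$.
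\item Output the span $V'$ of the vectors $v+u_3$, over all basis vectors $v$ and all $t\in Z_{v,\theta}$.
\end{enumerate}
This requires $O(n)$ emptiness tests and affine hulls in $\cc^{3\kappa}$. The time bound follows from Section~\ref{sec:model}.

Suppose that a decomposition exists. Since $U+W=V$, the second case of Lemma~\ref{lem:gap} does occur, so $\theta_0\le2\rho+\delta$. The first case gives $\theta_0+\delta>2\rho-\delta$. Hence
\[
2\rho+\delta\le\theta\le2\rho+4\delta.
\]
By the left inequality and Lemma~\ref{lem:gap}, $V'$ contains the nonempty affine space $(v+U)\cap W$ for every basis vector $v$. These affine spaces span $W$, so $W\subseteq V'$.

By the right inequality, every $t\in Z_{v,\theta}$ satisfies $\rk B_v(t)<2\rho+5\delta$, and therefore $\tau(v+u_3)\le18\delta$. Assume that $V'=V$. Then $V$ is spanned by $W$ and at most $k$ of these vectors, so $\tau^*\le13\kappa+18\kappa\delta$. Lemma~\ref{lem:far} gives
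\[
\nu\le23\kappa^3(26+18\delta)\le437\kappa^3\delta<\nu,
\]
a contradiction.
\end{proof}

\subsection{Small remainder}

\begin{proposition}\label{prop:small}
Whether $f$ has a decomposition can be decided in $2^{(\kappa+\nu)^{O(1)}}n^{O(1)}$ steps.
\end{proposition}

We cannot afford to enumerate the set $S$ of Corollary~\ref{cor:survive}. The next lemma shows that it is enough to enumerate its size.

Let $\Lambda=\Span L$, let $C$ be a complement of $N+\Lambda$ in $V^*$, and let $\psi:R\to N$ be the map $c\mapsto\sum_ic_il_i$. For $\sigma\geq0$, let $E_\sigma$ be the direct sum of $N\oplus C$ and of a space with basis $x_1,\ldots,x_\sigma$.

\begin{lemma}\label{lem:kernel}
The form $f$ has a decomposition if and only if there are nonnegative integers $\sigma\le\min(10\kappa,|I|)$, $k'\le k$ and $r'=r-|I|+\sigma$, elements $y_1,\ldots,y_{k'},m_1,\ldots,m_{r'}$ of $E_\sigma$, and linear forms $\gamma_1,\ldots,\gamma_\sigma$ on $R$, such that:
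\begin{itemize}
\item[(i)] $h+x_1^3+\cdots+x_\sigma^3-m_1^3-\cdots-m_{r'}^3$ lies in the ideal $(y_1,\ldots,y_{k'})$;
\item[(ii)] the following map $\cc^{k'}\oplus\cc^{r'}\oplus R\to E_\sigma$ has a kernel of dimension at most $s$:
\[
(\alpha,\alpha',c)\longmapsto\sum_a\alpha_ay_a+\sum_j\alpha'_jm_j+\psi(c)-\sum_b\gamma_b(c)x_b.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Call $(\gamma_b)$ \emph{special} if $\gamma_b(c)=\omega_b^{-1}c_{i_b}$ for distinct indices $i_1,\ldots,i_\sigma$ and cube roots of unity $\omega_b$. In that case let $S=\{i_1,\ldots,i_\sigma\}$. Since $\sigma<p$, sending $x_b$ to $\omega_bl_{i_b}$ embeds $E_\sigma$ in $V^*$. Under this embedding,
\[
h+\sum_bx_b^3=f-\sum_{i\notin S}l_i^3,\qquad\psi(c)-\sum_b\gamma_b(c)x_b=\sum_{i\notin S}c_il_i.
\]
Moreover, any $(c_i)_{i\notin S}$ with $\sum_{i\notin S}c_il_i\in E_\sigma$ extends uniquely to an element of $R$. So the kernel in (ii) is the space of relations among the $y_a$, the $m_j$ and the $l_i$ with $i\notin S$. For special $(\gamma_b)$, conditions (i) and (ii) therefore say exactly that these forms give a decomposition of $f$.

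Suppose that $f$ has a decomposition. By Corollary~\ref{cor:survive} we may take its cubes to be the $l_i^3$ for $i\notin S$, where $\sigma=|S|\le10\kappa$, and $r'$ further cubes $m_j^3$. Embed $E_\sigma$ as above, and let $\Lambda_S=\Span(l_i:i\notin S)$. As $E_\sigma+\Lambda_S=V^*$, there is a projection $V^*\to E_\sigma$ with kernel inside $\Lambda_S$. Apply it to the $y_a$ and the $m_j$. This preserves (i), because the projection fixes $h+\sum x_b^3$. It changes these forms only by elements of $\Lambda_S$, so it preserves the span and the nullity of the whole family. Thus (i) and (ii) hold.

Conversely, suppose that (i) and (ii) hold. We make $(\gamma_b)$ special, one form at a time. Condition (ii) is witnessed by a nonzero minor. This minor is an affine function of $\gamma_b$, since $\gamma_b$ occurs only in the row of $x_b$. Fewer than $p$ indices have been used so far, so no nonzero element of $R$ is supported on them. The coordinate forms $c\mapsto c_i$ for unused $i$ therefore span $R^*$. There is an unused index because $\sigma\le|I|$. Since the cube roots of unity sum to zero, the forms $c\mapsto\omega^{-1}c_i$ with $i$ unused span $R^*$ \emph{affinely}. One of them can thus replace $\gamma_b$ while keeping the minor nonzero.
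\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
We first bound the size of the system in Lemma~\ref{lem:kernel}. If a decomposition exists, the $l_i$ with $i\notin S$ have nullity at most $s$, so $\dim R\le\nu+11\kappa$. Next, a sum of $r'$ cubes of forms of nullity at most $s$ has at least $r'-2s$ essential variables. On $W$, the sum of the $r'$ unmatched cubes equals $h+\sum_{i\in S}l_i^3$, which has at most $\nu+\sigma$ essential variables. Hence $r-|I|\le\nu+2\kappa$. We reject if either bound fails.

Up to an automorphism of $R$, the map $\psi$ is determined by its image $N\cap\Lambda$ and by $\dim R=|I|+\nu-\dim(N+\Lambda)$. Both are known from Theorem~\ref{th:split}. Neither $h$ nor $\psi$ involves $C$, so we may replace $C$ by a subspace of dimension $\min(\dim C,k'+r')$.

For each pair $(\sigma,k')$, condition (i) becomes a system of equations once the quadratic forms $q_a$ are added as unknowns. Condition (ii) is a lower bound on the rank of a matrix $M$. It can be written $AMB=\mathrm{Id}$, with unknown matrices $A,B$ of suitable sizes. We obtain $(\kappa+\nu)^{O(1)}$ equations of degree at most 3 in $(\kappa+\nu)^{O(1)}$ unknowns, and apply Theorem~\ref{th:qe}.
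\end{proof}

\subsection{The algorithm}

Set $\kappa=\max(1,k+s)$ once and for all, and proceed as follows.
\begin{enumerate}
\item Compute the dominating $(10\kappa+1)$-sparse splitting of $f$.
\item If $\nu<40000\kappa^4$, return the answer given by Proposition~\ref{prop:small}.
\item Otherwise compute the subspace $V'$ of Proposition~\ref{prop:large}. Reject if $V'=V$ or $\codim V'>k$.
\item Replace $f$ by $f|_{V'}$ and $k$ by $k-\codim V'$, and go back to step 1.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A decomposition of the new instance at step 4 is a decomposition of the old one. Conversely, by Proposition~\ref{prop:large}, an instance which has a decomposition is not rejected at step 3 and still has one after step 4. Each pass lowers $k$, so there are at most $\kappa+1$ passes. Each takes $2^{\kappa^{O(1)}}n^{O(1)}$ steps. Lemma~\ref{lem:sim} removes the generic draws and gives both complexity bounds.
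\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Question (c) asks for a $(k,0,n-k)$-decomposition, and (b) for a $(k,0,r)$-decomposition with some $r\le n$. A positive answer to (a) gives a $(k,k,r)$-decomposition with $r\le n$.

Conversely, take such a decomposition, with $k'\le k$ products. Its linear forms span a space of dimension at least $r+k'-k$. We append $k-k'$ forms $y_a$, with $q_a=0$, so that the dimension becomes at least $r$. Keep a maximal independent subfamily of the $m_j$. By adding suitable $y_a$ to the remaining $m_j$, we make all $r$ forms independent. The sum of their cubes changes by an element of $(y_1,\ldots,y_k)$, so the answer to (a) is positive.

In each case we run the algorithm at most $n+1$ times, and apply Lemma~\ref{lem:sim} to the whole computation.
\end{proof}

\begin{remark}
For $k=s=0$ one can combine Jennrich's method with a verification at generic points to get $O(n^3)$ operations. This is linear in the input size, whereas the bound in~\cite{KSa} is $O(n^{\omega+1})$, with $\omega$ a feasible exponent of matrix multiplication. Draw $a,b\in V$. Let $V_1$ be a complement of $\ker f_a$, and define $X$ on $V_1$ by $f_b(u,v)=f_a(Xu,v)$ for $u,v\in V_1$. Accept if the characteristic polynomial of $X$ is squarefree, $f(z,v,w)=0$ for generic $z\in\ker f_a$ and $v,w\in V$, and $f(Xu,v,w)=f(u,Xv,w)$ for generic $u,v,w\in V_1$. A diagonalizable form $\sum l_i^3$ is accepted, since the eigenvalues $l_i(b)/l_i(a)$ are distinct. Conversely, if $f$ is accepted, an eigenbasis $(e_i)$ of $X$ satisfies $f(e_i,e_j,\cdot)=0$ for $i\ne j$, so $f$ is diagonalizable.
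\end{remark}

\section{Dependence on the number of errors}\label{sec:hard}

Computing the slice rank of a cubic form is NP-hard~\cite{BKW}. We check that the freedom to subtract a diagonalizable form does not make the problem easy. We use the following consequence of the randomized exponential time hypothesis: independent set on graphs with $g$ vertices has no randomized algorithm running in time $2^{o(g)}$~\cite{IPZ}.

\begin{proposition}
When $k$ is part of the input, the three questions of Corollary~\ref{cor:main} are NP-hard for forms with coefficients in $\{0,1\}$. Under the randomized exponential time hypothesis, none of them can be decided in time $2^{o(k^{1/4})}n^{O(1)}$.
\end{proposition}

\begin{proof}
Let $G$ be a graph on $g$ vertices and let $1\le b\le g$. Replace each vertex by $t=50g^3$ copies and each edge by a complete bipartite graph. Introduce a variable $u_\alpha$ for each new vertex $\alpha$. For each new edge $e$ introduce ten variables $x_{e,1},\ldots,x_{e,10}$, and let $X_e$ be their sum. Put $k=t(g-b)$ and
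\[
f=\sum_{e,j}x_{e,j}^3+h,\qquad h=\sum_\alpha u_\alpha^3+\sum_{e=\{\alpha,\alpha'\}}u_\alpha u_{\alpha'}X_e.
\]
If $G$ has an independent set of size $b$, set to zero the $k$ variables $u_\alpha$ that belong to the other vertices. What remains is the sum of the cubes of $n-k$ variables, so all three answers are positive.

Conversely, if one of the answers is positive, then $f$ has a $(k,k,r)$-decomposition with $r\le n$, on some subspace $W$. The forms $x_{e,j}$ and the space $\Span(u_\alpha,X_e)$ make up a $10$-sparse splitting with $n-gt$ cubes. By Corollary~\ref{cor:survive}, $h|_W$ is a sum of at most $gt+40k$ cubes. Its slices thus span a space of dimension at most $gt+40k$.

Choose $gt-k=tb$ variables $u_\alpha$ that are independent on $W$, and let $M$ be the number of edges among them. At a point $z$ where all the $u_\alpha$ vanish, $3h_z=\sum_eX_e(z)u_\alpha u_{\alpha'}$. The restrictions of these quadratic forms to $W$ span a space of dimension at least $M$. Those with $z\in W$ span a space of dimension at least $M-k$. Hence $M\le gt+41k\le42gt$.

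At least $b$ vertices of $G$ have $t/g$ or more chosen copies, for otherwise fewer than $(b-1)t+t$ variables were chosen. If two of these vertices were adjacent, we would have $M\ge t^2/g^2=50gt$. So $G$ has an independent set of size $b$. Finally, $n=g^{O(1)}$ and $k=O(g^4)$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BSV} V.~Bhargava, S.~Saraf and I.~Volkovich. Reconstruction algorithms for low-rank tensors and depth-3 multilinear circuits. In \emph{STOC}, 2021.

\bibitem{BS} V.~Bhargava and D.~Shringi. Faster \& deterministic FPT algorithm for worst-case tensor decomposition. In \emph{ICALP}, 2025.

\bibitem{BKW} C.~Brand, P.~Kaski and J.~Wang. Partition rank and algebraic circuit lower bounds. arXiv:2607.02241, 2026.

\bibitem{CFTZ} M.~Christandl, O.~Fawzi, H.~Ta and J.~Zuiddam. Symmetric subrank of tensors and applications. arXiv:2104.01130.

\bibitem{Edm} J.~Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards}, 69B:73--77, 1965.

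\bibitem{FGM} N.~Fitchas, A.~Galligo and J.~Morgenstern. Precise sequential and parallel complexity bounds for quantifier elimination over algebraically closed fields. \emph{J. Pure Appl. Algebra}, 67:1--14, 1990.

\bibitem{GKS} A.~Garg, N.~Kayal and C.~Saha. Learning sums of powers of low-degree polynomials in the non-degenerate case. In \emph{FOCS}, 2020.

\bibitem{Har} D.~K.~Harrison. A Grothendieck ring of higher degree forms. \emph{J. Algebra}, 35:123--138, 1975.

\bibitem{Hars} R.~Harshman. Foundations of the PARAFAC procedure. \emph{UCLA Working Papers in Phonetics}, 16:1--84, 1970.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.}, 63:512--530, 2001.

\bibitem{Kay} N.~Kayal. Efficient algorithms for some special cases of the polynomial equivalence problem. In \emph{SODA}, 2011.

\bibitem{KiSh} A.~Kipnis and A.~Shamir. Cryptanalysis of the HFE public key cryptosystem by relinearization. In \emph{CRYPTO}, 1999.

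\bibitem{Koi} P.~Koiran. An efficient uniqueness theorem for overcomplete tensor decomposition. arXiv:2404.07801, 2024.

\bibitem{KSa} P.~Koiran and S.~Saha. Black box absolute reconstruction for sums of powers of linear forms. arXiv:2110.05305, 2021.

\bibitem{KSk} P.~Koiran and M.~Skomra. Derandomization and absolute reconstruction for sums of powers of linear forms. \emph{Theoret. Comput. Sci.}, 887:63--84, 2021. arXiv:1912.02021.

\bibitem{KMW} P.~K.~Kothari, A.~Moitra and A.~S.~Wein. Overcomplete tensor decomposition via Koszul--Young flattenings. arXiv:2411.14344, 2024.

\bibitem{LP} B.~Lovitz and F.~Petrov. A generalization of Kruskal's theorem on tensor decomposition. \emph{Forum Math. Sigma}, 11, 2023.

\bibitem{OO} L.~Oeding and G.~Ottaviani. Eigenvectors of tensors and algorithms for Waring decomposition. \emph{J. Symbolic Comput.}, 54:9--35, 2013.

\bibitem{PSV} S.~Peleg, A.~Shpilka and B.~L.~Volk. Tensor reconstruction beyond constant rank. In \emph{ITCS}, 2024.

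\bibitem{Sch} A.~Sch\"onhage. On the power of random access machines. In \emph{ICALP}, 1979.

\bibitem{Siv} S.~Sivan. Polynomial-time tensor decomposition under the Kruskal condition and the Lovitz--Petrov generalization. arXiv:2609.13693, 2026.

\bibitem{Str} V.~Strassen. Rank and optimal computation of generic tensors. \emph{Linear Algebra Appl.}, 52/53:645--685, 1983.

\end{thebibliography}
}

\end{document}
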